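\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\dHS}{$d$-\textsc{Hitting Set}}
\newcommand{\YES}{\texttt{YES}}
\newcommand{\NO}{\texttt{NO}}
\newcommand{\InS}{\texttt{InSol}}
\newcommand{\InT}{\texttt{InSolSampled}}
\newcommand{\Fetch}{\texttt{Fetch}}

\title{Approximating Hitting Sets in Small Space without Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biswas, Raman and Saurabh showed that \dHS{} on $n$ elements can be
approximated within a factor of $O((d/\epsilon)n^{\epsilon})$ in time
$n^{O(d^2+d/\epsilon)}$ using $O((d^2+d/\epsilon)\log n)$ bits of space, for
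any $0<\epsilon\le 1$. We give a short, self-contained proof, with the better
factor $6dn^{\epsilon}$. It uses no kernelization and never guesses the size
of an optimal solution. For fixed $d$, the setting of the original argument,
the proof consists of one double count and one recursive procedure. Running
the same procedure on a pairwise independent sample makes every hidden
constant independent of $d$.

\medskip\noindent
\textbf{Keywords:} approximation $\cdot$ hitting set $\cdot$ logspace $\cdot$
read-only memory $\cdot$ primal--dual
\end{abstract}

\section{Introduction}
This paper revisits the approximation of \dHS{} when the input cannot be
modified and working memory is polylogarithmic. An instance is a family $\F$
of subsets of an $n$-element ground set $U$, each of size at most $d$. The
task is to find a smallest subset of $U$ which meets all of them.

An algorithm with so little memory cannot store a partial solution. It can,
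however, recompute whether a given element belongs to one, and the cost of
doing so grows with the number of rounds in which the solution was built. We
show that a standard primal--dual process, run with large steps, needs few
enough rounds to give the main theorem of Biswas, Raman and
Saurabh~\cite{BRS} directly.

\paragraph*{Machine Model.}
We work in the read-only RAM model of~\cite{BRS}. The input lists each set of
$\F$ once, the output goes to a write-only stream, and space is the number of
bits of working memory. A position in the input takes $O(d\log n)$ bits to
store. Our algorithms are deterministic and always halt, so they never repeat
a configuration. An algorithm which uses $\sigma\ge d\log n$ bits therefore
runs in time $2^{O(\sigma)}$. \emph{All our time bounds follow from the space
bounds in this way.}

\subsection*{Our Results}
The theorem of~\cite{BRS} gives a factor-$O((d/\epsilon)n^{\epsilon})$
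approximation in time $n^{O(d^2+d/\epsilon)}$ and $O((d^2+d/\epsilon)\log n)$
bits. Its proof treats $d$ as a constant: each round is charged $O(\log n)$
bits, although it counts the members of a family whose size can be
$n^{\Theta(d)}$. The bounds nevertheless display $d$, so we prove the
statement under both readings, with the factor improved to $6dn^{\epsilon}$.
\begin{itemize}
  \item For fixed $d$, the complete proof is Section~\ref{sec:weights}
  (Theorem~\ref{thm:fixed}).
  \item For arbitrary $d$, possibly growing with $n$, one further lemma gives
  the stated time and space bounds with absolute constants
  (Section~\ref{sec:sampling}, Theorem~\ref{thm:main}).
\end{itemize}

\subsection*{Related Work}
The proof in~\cite{BRS} guesses the optimum $k$ and applies the
logarithmic-space kernelization of Fafianie and Kratsch~\cite{FK}, which
composes $d+1$ filtering algorithms and is justified by a counting lemma for
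flowers. Frequent elements are then deleted from the kernel in about
$d/\epsilon$ rounds, each of which may reject the guess, and a separate
theorem provides oracles for the intermediate instances. We use none of these
results.

Our ingredients come from parallel and distributed algorithms. Raising the
weights of all unhit sets at once goes back to Khuller, Vishkin and
Young~\cite{KVY}. Kuhn, Moscibroda and Wattenhofer~\cite{KMW} trade rounds
against approximation ratio for \textsc{Vertex Cover}. The process in
Section~\ref{sec:weights} is a large-step hypergraph variant of the geometric
weight-raising process described by Ghaffari et
al.~\cite[Section~4.1]{GGKMR}, and its analysis is the usual duality argument.
Answering queries by simulating a few rounds locally is an idea of Parnas and
Ron~\cite{PR}.

Ghaffari et al.\ also vary their thresholds so that a sampled simulation
follows the exact process. Earlier, Saks and Zhou~\cite{SZ} used a related
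perturbation to reuse one random seed throughout a recursion.
Section~\ref{sec:sampling} relies on this idea. Kapralov et al.~\cite{KMNT}
evaluate a peeling process recursively on random edge samples to estimate
matching size in small space. What we add is the application of these tools to
the theorem of~\cite{BRS}, and the delayed sampling which yields its dependence
on $d$.

\subsection*{Our Techniques}
In each round, every unhit set gains weight, $t\approx n^{\epsilon}$ times as
much as in the round before. An element enters the solution once its sets
weigh about $1$ in total. That total can never exceed $t+1$, so the solution
is within $O(dt)$ of optimal. There are $O(d/\epsilon)$ rounds, which bounds
the depth of the recursion.

When $d$ is large, a pointer to a set is too long to keep at every level of
the recursion. We then sample $n^{O(1)}$ of the sets which were unhit about
$1/\epsilon$ rounds earlier. An index into the sample is short. Decoding it
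takes a long pointer, but the decoding step skips about $1/\epsilon$ levels,
so only $O(d)$ long pointers are held at any time.

\section{Preliminaries}
\paragraph*{Notation.}
We write $[k]$ for $\{1,\dots,k\}$ and $\tau$ for the minimum size of a
hitting set for $\F$. We may assume that $n\ge2$, that $d\le n$ and that
$\emptyset\notin\F$. Then $|\F|\le n^d$. Given $0<\epsilon\le1$, let $t$ be
the least positive integer with $t^{\lceil1/\epsilon\rceil}\ge n$, let $L$ be
the least integer with $t^L\ge n$, and let $r=dL$. We have
\begin{equation}\label{eq:par}
  2\le t\le\min\{n,2n^{\epsilon}\},\qquad
  L\le\min\{n,2/\epsilon\},\qquad
  t^L\le n^2,\qquad
  |\F|\le t^r\le n^{2d}.
\end{equation}

\paragraph*{Known Results.}
Section~\ref{sec:weights} needs none. Section~\ref{sec:sampling} uses
Bertrand's postulate (there is a prime in $[N,2N]$ for each integer $N\ge1$)
and the following fact, which holds because two points determine a line over
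$\mathbb{Z}_p$.

\begin{proposition}[see Chor and Goldreich~\cite{CG}]\label{prop:pair}
Let $p$ be a prime, let $K<p$, and let $a,b$ be independent and uniform in
$\{0,\dots,p-1\}$. Then the numbers $(a+bs)\bmod p$, $s\in[K]$, are uniform in
$\{0,\dots,p-1\}$ and pairwise independent.
\end{proposition}

\section{Approximation by raising weights}\label{sec:weights}
Fix thresholds $\theta_0,\dots,\theta_r\in[1/2,1]$. (Theorem~\ref{thm:fixed}
takes them all equal to $1$; the freedom is needed only in
Section~\ref{sec:sampling}.) We define a chain of partial solutions $S_j$,
starting with $S_j=\emptyset$ for $j\le0$. Let $\F_j$ consist of the sets in
$\F$ which are disjoint from $S_j$.

In round $j=0,\dots,r$, each set in $\F_j$ receives an additional weight of
$t^{j-r}$. The \emph{gain} and the \emph{load} of an element $v$ are
\[
  g_j(v)=t^{j-r}\,\bigl|\{A\in\F_j: v\in A\}\bigr|
  \qquad\text{and}\qquad
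  \ell_j(v)=g_0(v)+\dots+g_j(v),
\]
with $\ell_{-1}(v)=0$. The round ends by setting
\[
  S_{j+1}=S_j\cup\{v\in U:\ell_j(v)\ge\theta_j\}.
\]

\begin{lemma}\label{lem:process}
Every gain is at most $t$, and $S_{r+1}$ is a hitting set for $\F$ of size at
most $6dn^{\epsilon}\tau$.
\end{lemma}
\begin{proof}
Suppose that $g_j(v)>0$. Then $v\notin S_j$, so $\ell_{j-1}(v)<1$. If $j\ge1$,
then $\F_j\subseteq\F_{j-1}$ gives $g_j(v)\le t\,g_{j-1}(v)<t$. If $j=0$, then
$g_0(v)\le t^{-r}|\F|\le1$. Thus every gain is at most $t$. Considering the
last round in which $v$ has a positive gain, we also get $\ell_r(v)\le t+1$.

A set which survives to round $r$ receives weight $1$ in that round, so its
elements enter $S_{r+1}$. Hence $S_{r+1}$ is a hitting set.

Let $y(A)$ be the total weight received by $A$, so that
$\ell_r(v)=\sum_{A\ni v}y(A)$, and let $T$ be a minimum hitting set. Each
element of $S_{r+1}$ has load at least $1/2$. Each set has at most $d$
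elements, and at least one of them is in $T$. Therefore
\[
  \tfrac12|S_{r+1}|\;\le\;\sum_{v\in U}\ell_r(v)\;\le\;d\sum_{A\in\F}y(A)
  \;\le\;d\sum_{v\in T}\ell_r(v)\;\le\;d(t+1)\tau .
\]
Finally, $2(t+1)\le3t\le6n^{\epsilon}$ by~\eqref{eq:par}.
\end{proof}

Algorithm~\ref{alg:exact} is the definition of $S_j$ written as a recursion.

\begin{algorithm}[ht]
\caption{$\InS(v,j)$: decide whether $v\in S_j$}\label{alg:exact}
$c\gets0$\;
\For{$i=0,\dots,j-1$}{
  \ForEach{$A\in\F$}{
    \lIf{$v\in A$ and $\InS(u,i)=\NO$ for all $u\in A$}{$c\gets c+t^i$}
  }
  \lIf{$c/t^r\ge\theta_i$}{\Return \YES}
}
\Return \NO\;
\end{algorithm}

\begin{theorem}\label{thm:fixed}
Let $d$ be fixed and let $0<\epsilon\le1$. One can enumerate a
$6dn^{\epsilon}$-approximate solution to \dHS{} in time $n^{O(1/\epsilon)}$
using $O((1/\epsilon)\log n)$ bits of space.
\end{theorem}
\begin{proof}
Set all thresholds to $1$, and output each $v$ with $\InS(v,r+1)=\YES$. By
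induction on $j$, the counter in $\InS(v,j)$ equals $t^r\ell_i(v)$ when it is
tested in iteration $i$, and the call returns \YES{} exactly when $v\in S_j$.
So the output is $S_{r+1}$, and Lemma~\ref{lem:process} applies. A call stores
$v,j,i,u$, a pointer to $A$ and the counter $c\le(t+1)t^r$, which take
$O(d\log n)$ bits. The recursion has depth at most $r+2=O(d/\epsilon)$.
\end{proof}

\section{Sampling}\label{sec:sampling}
From now on $d$ is arbitrary and all hidden constants are absolute.
Algorithm~\ref{alg:exact} spends $O(d\log n)$ bits per level because it loops
over all of $\F$. We replace this loop by one over a sample of size $K$, where
\[
  W=nt^{L+1}\qquad\text{and}\qquad K=25\,W^2n^3(r+1)^3 .
\]
By~\eqref{eq:par}, both numbers are $n^{O(1)}$. Let $p$ be the least prime
with $p\ge KWt^r$, so that $p=n^{O(d)}$.

The sample for round $i\in\{0,\dots,r\}$ is drawn from $\F_{i-L}$, which
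contains $\F_i$. Put $N_i=Wt^{r-i}$. We have
\[
  |\F_{i-L}|\;\le\; n\,t^{r-(i-L)+1}\;=\;N_i .
\]
For $i\ge L$, this holds because each of the $n$ gains in round $i-L$ is at
most $t$. For $i<L$, it holds because $|\F|\le t^r$. List $\F_{i-L}$ in input
order, and pad the list with empty sets so that it has positions
$0,\dots,N_i-1$. Given $a,b\in\{0,\dots,p-1\}$ and $s\in[K]$, let
$x_s=(a+bs)\bmod p$, and let $B_{i,s}$ be the set in position $x_s\bmod N_i$.
Define
\[
  Z_i(v)=\frac1K\,\bigl|\{s\in[K]:
     v\in B_{i,s}\text{ and }B_{i,s}\cap S_i=\emptyset\}\bigr|,
  \qquad
  \hat\ell_j(v)=W\sum_{i=0}^{j}Z_i(v).
\]
The next lemma says that the estimates $\hat\ell_j$ can lead to exactly the
same decisions as the true loads. Let $\Theta=\{k/(2n):k=n,\dots,2n\}$.

\begin{lemma}\label{lem:sample}
There are $\theta_0,\dots,\theta_r\in\Theta$ and $a,b\in\{0,\dots,p-1\}$ such
that for all $v\in U$ and $0\le j\le r$, we have $\ell_j(v)\ge\theta_j$ if and
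only if $\hat\ell_j(v)\ge\theta_j$.
\end{lemma}
\begin{proof}
We choose the thresholds first, in order. The $n$ loads $\ell_j(v)$ are
determined by $\theta_0,\dots,\theta_{j-1}$. The $n+1$ open intervals of
radius $1/(4n)$ centred at the points of $\Theta$ are disjoint, so one of them
contains none of these loads. Let $\theta_j$ be its centre. All the sets $S_j$
and all the lists are now fixed, independently of $a$ and $b$. It suffices to
find $a,b$ with $|\hat\ell_j(v)-\ell_j(v)|<1/(4n)$ for all $j$ and $v$.

Pick $a$ and $b$ uniformly and independently. In the list for round $i$, the
fraction of positions whose set contains $v$ and is disjoint from $S_i$ is
$t^{r-i}g_i(v)/N_i=g_i(v)/W$. The range $\{0,\dots,p-1\}$ consists of complete
periods modulo $N_i$ and fewer than $N_i$ further numbers. So the mean of
$Z_i(v)$ is within $N_i/p\le1/K$ of that fraction. By
Proposition~\ref{prop:pair}, $Z_i(v)$ is an average of $K$ pairwise
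independent indicators, and so has variance at most $1/(4K)$. Hence
\[
  \mathbb{E}\bigl[(Z_i(v)-g_i(v)/W)^2\bigr]
  \;\le\;\frac1{4K}+\frac1{K^2}\;\le\;\frac1K .
\]
Summing over the $n(r+1)$ pairs $(i,v)$, we find $a$ and $b$ for which these
squares add up to at most $n(r+1)/K$. For this choice, every pair satisfies
\[
  |WZ_i(v)-g_i(v)|\;\le\;W\sqrt{n(r+1)/K}\;=\;\frac1{5n(r+1)} .
\]
Adding over $i\le j$ gives $|\hat\ell_j(v)-\ell_j(v)|\le1/(5n)$.
\end{proof}

Algorithm~\ref{alg:sampled} is Algorithm~\ref{alg:exact} with $\hat\ell$ in
place of $\ell$. It never stores $B_{i,s}$, but obtains the elements of this
set one at a time from a subroutine $\Fetch(i,s,e)$, $e\in[d]$. The subroutine
scans $\F$ and counts the sets all of whose elements $u$ satisfy
$\InT(u,i-L)=\NO$. It returns the $e$th element of the one in position
$x_s\bmod N_i$, or a null value if there is no such set or element.

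\begin{algorithm}[ht]
\caption{$\InT(v,j)$: decide whether $v\in S_j$, given $a$, $b$ and the
thresholds}\label{alg:sampled}
$c\gets0$\;
\For{$i=0,\dots,j-1$}{
  \For{$s=1,\dots,K$}{
    \lIf{$v\in B_{i,s}$ and $\InT(u,i)=\NO$ for all $u\in B_{i,s}$}
        {$c\gets c+1$}
  }
  \lIf{$cW/K\ge\theta_i$}{\Return \YES}
}
\Return \NO\;
\end{algorithm}

\begin{theorem}\label{thm:main}
For every positive integer $d$ and every $0<\epsilon\le1$, one can enumerate a
$6dn^{\epsilon}$-approximate solution to \dHS{} in time
$n^{O(d^2+d/\epsilon)}$ using $O((d^2+d/\epsilon)\log n)$ bits of space. The
hidden constants are absolute.
\end{theorem}
\begin{proof}
Find $p$ by trial division, and run through all tuples
$(a,b,\theta_0,\dots,\theta_r)$. Each tuple defines a candidate
$\{v:\InT(v,r+1)=\YES\}$. Using membership queries, test whether the candidate
is a hitting set and compute its size. Remember the tuple which gives the
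smallest hitting set, and output that set at the end.

For the tuple of Lemma~\ref{lem:sample}, induction on $j$ shows that
$\InT(v,j)$ decides whether $v\in S_j$. Indeed, the calls it makes concern
earlier rounds and are answered correctly, so the quantity it tests in
iteration $i$ is $\hat\ell_i(v)$. This tuple therefore has $S_{r+1}$ as its
candidate, and Lemma~\ref{lem:process} bounds the size of the output.

The outer loop uses $O((d+r)\log n)$ bits. Whatever the tuple, the calls
pending at any moment are of two kinds.
\begin{itemize}
  \item A call to \InT{} stores $v,j,i,s,e,u$ and $c\le(r+1)K$, which take
  $O(\log n)$ bits. The argument $j$ strictly decreases along the stack, and a
  call with $j\le0$ returns at once. So at most $r+2$ such calls are pending.
  \item A call to \Fetch{} stores its arguments, a target position, a counter
  and a pointer into the input, which take $O(d\log n)$ bits. While
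  $\Fetch(i,\cdot,\cdot)$ is pending, any later call to \Fetch{} has first
  argument less than $i-L$. These arguments lie in $\{0,\dots,dL\}$, so at
  most $d+1$ such calls are pending.
\end{itemize}
The total is $O((r+d^2)\log n)$ bits, and $r\le2d/\epsilon$.
\end{proof}

Taking $\epsilon=1/\log_2n$ gives the following corollary. For fixed $d$, the
factor obtained in~\cite{BRS} with the same resources is $O(\log n)$.

\begin{corollary}
One can enumerate a $12d$-approximate solution to \dHS{} in time
$n^{O(d^2+d\log n)}$ using $O(d^2\log n+d\log^2n)$ bits of space.
\end{corollary}

\section{Conclusion}
The space--approximation trade-off for \dHS{} follows from evaluating a
primal--dual process recursively, and sampling is needed only to control the
dependence on $d$. To reach a constant factor, the process needs about
$\log n$ rounds even on graphs, and we spend $O(\log n)$ bits on each. Our
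argument thus does not answer the question in~\cite{BRS} of whether
\textsc{Vertex Cover} has a constant-factor approximation in $O(\log n)$ bits.

\end{document}
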